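\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Blow-up profiles for NLS with point nonlinearity]{Blow-up profiles for the 1D NLS with point nonlinearity: \\ A short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Holmer and Liu on the existence and uniqueness of outgoing self-similar profiles for
$$i\partial_t\psi+\partial_x^2\psi+\delta|\psi|^{p-1}\psi=0 .$$
The problem is to decide when a certain quotient of gamma functions is real and positive. Cauchy's beta integral and one integration by parts turn this into a real equation that is visibly monotone in both parameters. The same equation shows that each $p>3$ has exactly one self-similar blow-up solution in the energy space, up to phase and time translation, which Holmer and Liu had found numerically. It also gives the asymptotics of the parameters.
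\end{abstract}

\section{Introduction}

Let $p>1$. The subject of this paper is the 1D Schr\"odinger equation with a focusing nonlinearity concentrated at the origin,
\begin{equation}\label{E:NLS}
i\partial_t\psi+\partial_x^2\psi+\delta|\psi|^{p-1}\psi=0 .
\end{equation}
A solution is continuous in $x$, solves the free equation classically for $x\neq0$, and satisfies
\begin{equation}\label{E:jump}
\partial_x\psi(0+,t)-\partial_x\psi(0-,t)=-|\psi(0,t)|^{p-1}\psi(0,t).
\end{equation}
The $\delta$ term in the stationary equation below is read in the same way. The energy is $E(\psi)=\frac12\|\psi_x\|_{L^2}^2-\frac1{p+1}|\psi(0)|^{p+1}$, and the critical Sobolev index is $\sigma_c=\frac12-\frac1{p-1}$. See \cite{HL1,T} for background. For the usual power nonlinearity, self-similar profiles near the $L^2$ critical exponent are constructed in \cite{BMR}. For \eqref{E:NLS}, Holmer and Liu \cite{HL2} found explicit ones. Their starting point is the following reduction.

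\begin{theorem}[form of self-similar solutions {\cite[Theorem 1.1]{HL2}}]\label{T:ansatz}
Let $\mu>0$ and $\tau$ be real $C^1$ functions on $[0,T_*)$, with $\mu(t)\to\infty$ as $t\nearrow T_*<\infty$. A nonzero function
\begin{equation}\label{E:ansatz}
\psi(x,t)=\mu(t)^{1/(p-1)}e^{i\tau(t)}\eta(\mu(t)x)
\end{equation}
solves \eqref{E:NLS} exactly when, for some constants $h>0$ and $\kappa\in\mathbb R$,
\begin{equation}\label{E:rates}
\mu(t)=\big(2h(T_*-t)\big)^{-1/2},\qquad
\tau(t)=\tau(0)+\frac{\kappa}{2h}\log\frac{T_*}{T_*-t},
\end{equation}
and $\eta$ solves, with $\sigma=\sigma_c$, the profile equation
\begin{equation}\label{E:profile}
(\kappa+ih\sigma)\eta-ih(\tfrac12+z\partial_z)\eta-\eta_{zz}-\delta|\eta|^{p-1}\eta=0 .
\end{equation}
\end{theorem}

A proof is included in \S\ref{S:ansatz}. As in \cite{HL2}, we now let $\sigma<1$ be a free parameter in \eqref{E:profile} and put $\lambda=-\kappa h^{-1}-i\sigma$. A nonzero solution $\eta$ is \emph{outgoing} if, on each half-line, $\varphi(z)=e^{ihz^2/4}\eta(z)$ is a multiple of the parabolic cylinder function $D_{i\lambda-1/2}(e^{-i\pi/4}h^{1/2}|z|)$. We show in \S\ref{S:Weber} that this is the same as $\eta_z\in L^2$. We also rederive there the criterion of \cite{HL2}: an outgoing solution exists if and only if
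\begin{equation}\label{E:A}
A(\lambda)=e^{-i\pi/4}\sqrt2\;\frac{\Gamma(\frac34-\frac12i\lambda)}{\Gamma(\frac14-\frac12i\lambda)}
\end{equation}
is real and positive, and it is then unique up to a constant phase. Since $\lambda$ involves $\kappa$ and $h$ only through $\kappa/h$, we may normalize a positive $\kappa$ to be $1$. The main theorem is the following.

\begin{theorem}[existence and uniqueness of outgoing solutions]\label{T:main}
\leavevmode
\begin{enumerate}
\item If $\kappa=1$, then for each $h>0$ there is exactly one $\sigma=\sigma(h)<1$ for which $A(\lambda)$ is real and positive, that is, for which an outgoing solution exists. It satisfies $0<\sigma(h)<\frac12$.
\item If $\kappa\le0$, then $A(\lambda)$ is not real and positive for any $h>0$ and $\sigma<1$, so there are no outgoing solutions.
\item The map $h\mapsto\sigma(h)$ is an increasing bijection from $(0,\infty)$ onto $(0,\frac12)$.
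\end{enumerate}
\end{theorem}

The proof is in \S\ref{S:profiles}. Parts (1) and (2) contain \cite[Theorem 1.3]{HL2}, which treats $\kappa=\pm1$ and $0<\sigma<1$. Part (3) and the bound $\sigma(h)<\frac12$ are reported there as numerical findings. We know of no earlier proof of (3).

The argument in \cite[\S5]{HL2} follows a continuous branch of $\Im\log A$. It derives two expressions for this function, evaluates it at $\sigma=0$ and $\sigma=1$ while tracking branches of $\log\Gamma$, and obtains monotonicity in $\sigma$ from the series for the digamma function. The case $\kappa=-1$ is a separate, analogous lemma. We keep the reduction to \eqref{E:A} and the final appeal to the intermediate value theorem, and replace everything in between. A classical integral of Cauchy shows that $A$ can be positive only if $\kappa>0$. For $\kappa=1$, one integration by parts then puts the condition $A>0$ in the form
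\begin{equation}\label{E:real}
\sigma\int_0^\pi\frac{e^{t/h}\cos\frac t2-(\cos t)_+}{(\sin t)^{1+\sigma}}\,dt=1,
\end{equation}
where $x_+=\max(x,0)$. The integrand is positive and increases with both $\sigma$ and $h^{-1}$, and this gives both uniqueness statements.

The asymptotics of \cite[Theorem 1.4]{HL2} also follow, without Binet's formula and with $O(h^2)$ in place of $O(h)$ in the first one.

\begin{theorem}[asymptotics of $\sigma(h)$]\label{T:asymp}
We have
\begin{align*}
\sigma(h)&=2h^{-1}e^{-\pi/h}\big(1+O(h^2)\big) &&\text{as }h\to0,\\
\sigma(h)&=\tfrac12-h^{-1}+O(h^{-2}) &&\text{as }h\to\infty.
\end{align*}
\end{theorem}

We prove this in \S\ref{S:asymp}. Setting $\sigma=\sigma_c$ gives the conclusion for \eqref{E:NLS}.

\begin{corollary}[self-similar blow-up]\label{C:blowup}
Fix $T_*>0$. If $p>3$, then up to a constant phase there is exactly one solution as in Theorem \ref{T:ansatz} with $\eta_z\in L^2$. It lies in $L^\infty_x\cap\dot H^1_x$ and has zero energy. If $1<p\le3$, there is no such solution.
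\end{corollary}

This is deduced in \S\ref{S:blowup}. Only \S\ref{S:Weber} and \S\ref{S:profiles} are needed for Theorem \ref{T:main}, and no result of \cite{HL2} is assumed anywhere. We do not revisit the description of the shape of $\varphi$ as $h\to0$ in \cite[Theorem 1.5]{HL2}.

\section{The self-similar ansatz}\label{S:ansatz}

Here we prove Theorem \ref{T:ansatz}. Put $h(t)=\mu^{-3}\mu_t$ and $\kappa(t)=\mu^{-2}\tau_t$. The function \eqref{E:ansatz} solves \eqref{E:NLS} if and only if $\eta$ satisfies the jump condition and, for all $t$,
\begin{equation}\label{E:frozen}
\eta_{zz}=\kappa(t)\eta-ih(t)\Big(z\eta_z+\frac{\eta}{p-1}\Big),\qquad z\ne0 .
\end{equation}
For constant $h$ and $\kappa$ this is \eqref{E:profile} with $\sigma=\sigma_c$, so the stated conditions are sufficient.

Conversely, assume \eqref{E:frozen} and choose a half-line on which $\eta\not\equiv0$. There $\eta$ solves a linear ODE with polynomial coefficients, so it is the restriction of an entire function. Let $n\ge0$ be the order of vanishing of that function at $0$. As $z\to0$ along the half-line,
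$$\eta_{zz}/\eta\to\kappa(t)-ih(t)\big(n+\tfrac1{p-1}\big).$$
The left side does not involve $t$, so $\kappa$ and $h$ are constant. Integrating $(\mu^{-2})_t=-2h$ and $\tau_t=\kappa\mu^2$ gives $h>0$ and \eqref{E:rates}.

\section{Parabolic cylinder functions and the jump condition}\label{S:Weber}

This section reduces the existence of outgoing solutions to the positivity of $A$. From now on $\sigma<1$ and
$$a=\tfrac12-\sigma,\qquad b=\kappa/h,\qquad \zeta=a+ib=\tfrac12-i\lambda,\qquad \omega=e^{-i\pi/4}.$$
Thus $a>-\frac12$, and \eqref{E:A} reads
\begin{equation}\label{E:A2}
A=\frac{\omega\zeta}{\sqrt2}\,\frac{\Gamma(\frac{1+\zeta}2)}{\Gamma(1+\frac\zeta2)} .
\end{equation}
On either half-line, in the variable $y=h^{1/2}|z|$, equation \eqref{E:profile} becomes
\begin{equation}\label{E:ODE}
f''+iyf'+i\zeta f=0 .
\end{equation}
To solve it we use the classical Laplace integrals
$$m_s(y)=\int_0^\infty t^s e^{-t^2/2-\omega yt}\,dt\quad(\Re s>-1),\qquad
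u=m_{\zeta+1}+\omega y\,m_\zeta .$$
We have $m_s'=-\omega m_{s+1}$, and integration by parts gives $s\,m_{s-1}=m_{s+1}+\omega y\,m_s$ for $\Re s>0$. Taking $s=\zeta+1$, we find
$$u'=-\omega\zeta\,m_\zeta,\qquad u''=-i\zeta\,m_{\zeta+1},$$
so $u$ solves \eqref{E:ODE}. Up to normalization it is the function in the definition of outgoing solutions:\footnote{For $\Re\zeta>0$ we have $u=\zeta m_{\zeta-1}$, and the identity is the standard representation $D_{-\zeta}(\xi)=\Gamma(\zeta)^{-1}e^{-\xi^2/4}\int_0^\infty t^{\zeta-1}e^{-t^2/2-\xi t}\,dt$; see \cite[(12.5.1)]{DLMF}. Both sides are holomorphic in $\Re\zeta>-1$.}
$$e^{iy^2/4}u(y)=\Gamma(\zeta+1)D_{-\zeta}(\omega y).$$
Since $m_s(0)=2^{(s-1)/2}\Gamma(\frac{s+1}2)$,
\begin{equation}\label{E:u0}
u(0)\neq0,\qquad -u'(0)/u(0)=A .
\end{equation}
Dropping the Gaussian factor gives $m_s(y)=O(y^{-\Re s-1})$ as $y\to+\infty$. Hence
\begin{equation}\label{E:decay}
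u^{(j)}(y)=O(y^{-a-j}),\qquad j=0,1,2,
\end{equation}
and in particular $u'\in L^2(0,\infty)$.

\begin{lemma}\label{L:jump}
A nonzero solution of \eqref{E:profile} is outgoing if and only if $\eta_z\in L^2$. Such solutions exist if and only if $A$ is real and positive, and they are
\begin{equation}\label{E:eta}
\eta(z)=q\,\frac{u(h^{1/2}|z|)}{u(0)},\qquad q\in\mathbb C,\quad |q|^{p-1}=2h^{1/2}A .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ solve \eqref{E:ODE} with $f'\in L^2(0,\infty)$. By Cauchy--Schwarz, $f$ and $u$ are $O(y^{1/2})$ for $y\ge1$. Their Wronskian $W$ therefore satisfies $y^{-1/2}W\in L^2(1,\infty)$. But $W'=-iyW$, so $|W|$ is constant. Hence $W=0$, and $f$ is a multiple of $u$. This proves the first claim.

By continuity at $z=0$, an outgoing solution has the form $q\,u(h^{1/2}|z|)/u(0)$ with $q\ne0$. By \eqref{E:u0}, the jump condition is $-2h^{1/2}Aq=-|q|^{p-1}q$.
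\end{proof}

\section{Existence and uniqueness of profiles}\label{S:profiles}

We now prove Theorem \ref{T:main}. For $\sigma<1$ and $b\in\mathbb R$, let $\rho(t)=e^{bt}(\sin t)^{-\sigma}$ and
$$C=\int_0^\pi\rho(t)\cos\tfrac t2\,dt,\qquad S=\int_0^\pi\rho(t)\sin\tfrac t2\,dt,\qquad G(\sigma,b)=bC-aS .$$
Both $C$ and $S$ are positive, and $G$ is continuous by dominated convergence.

The one tool we use is Cauchy's beta integral \cite[(5.12.6)]{DLMF}: for $\nu>0$ and $\beta\in\mathbb C$,\footnote{We recall the classical proof. Both sides are entire in $\beta$, so assume $\beta=\nu-1+2c$ with $\Re c>0$. The integrand is $e^{i\pi(\nu-1)/2}e^{2ict}(1-e^{2it})^{\nu-1}$. Push $[0,\pi]$ onto the upward vertical rays from $0$ and $\pi$. The integral becomes $e^{i\pi(\nu-1)/2}\,\frac i2(1-e^{2\pi ic})B(c,\nu)=e^{i\pi\beta/2}\sin(\pi c)B(c,\nu)$, where $B$ is Euler's beta function. Now use $\Gamma(c)\sin\pi c=\pi/\Gamma(1-c)$.}
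\begin{equation}\label{E:Cauchy}
\int_0^\pi(2\sin t)^{\nu-1}e^{i\beta t}\,dt=\frac{\pi\,\Gamma(\nu)\,e^{i\pi\beta/2}}{\Gamma(\frac{\nu+1+\beta}2)\,\Gamma(\frac{\nu+1-\beta}2)} .
\end{equation}

\begin{lemma}\label{L:sign}
$A$ is real and positive if and only if $b>0$ and $G(\sigma,b)=0$.
\end{lemma}

\begin{proof}
Take $\nu=1-\sigma$ and $\beta=-\frac12-ib$ in \eqref{E:Cauchy}:
$$C-iS=2^\sigma\pi\,\Gamma(1-\sigma)\,e^{\pi b/2}\;\frac{\omega}{\Gamma(\frac{1+\bar\zeta}2)\,\Gamma(1+\frac\zeta2)} .$$
Since $\Gamma(\frac{1+\zeta}2)\Gamma(\frac{1+\bar\zeta}2)>0$, comparison with \eqref{E:A2} shows that $A$ is a positive multiple of $(a+ib)(C-iS)$. So $A>0$ exactly when $a+ib$ is a positive multiple of $C+iS$. As $S>0$, this means $b>0$ and $bC=aS$.
\end{proof}

\begin{lemma}\label{L:parts}
Let $K_b(t)=e^{bt}\cos\frac t2-(\cos t)_+$. Then
\begin{equation}\label{E:G}
G(\sigma,b)=-1+\sigma\int_0^\pi\frac{K_b(t)}{(\sin t)^{1+\sigma}}\,dt .
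\end{equation}
\end{lemma}

\begin{proof}
The integral converges because $K_b$ is Lipschitz and vanishes at $0$ and $\pi$. The function
$$H(t)=\rho(t)\cos\tfrac t2-\big(\sin\min(t,\tfrac\pi2)\big)^{-\sigma}$$
is $C^1$ on $(0,\pi)$. Since $\sigma<1$, we have $H(0+)=0$ and $H(\pi-)=-1$. Differentiating, and using $\cos t\cos\frac t2=\cos\frac t2-\sin t\sin\frac t2$, we get
$$H'(t)=\rho(t)\big(b\cos\tfrac t2-a\sin\tfrac t2\big)-\sigma\,\frac{K_b(t)}{(\sin t)^{1+\sigma}} .$$
Now integrate over $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (2) is contained in Lemma \ref{L:sign}.

For (1), fix $b=h^{-1}>0$. On $(0,\pi)$ we have $K_b>0$ and $0<\sin t\le1$. By \eqref{E:G}, $G\le-1$ for $\sigma\le0$, and $G$ is strictly increasing in $\sigma\in[0,1)$. At $\sigma=\frac12$ we have $a=0$, so $G=bC>0$. Hence $G(\cdot,b)$ has exactly one zero, and it lies in $(0,\frac12)$.

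For (3), fix $0<\sigma<\frac12$. Then $G(\sigma,0)=-aS<0$, and by \eqref{E:G}, $G(\sigma,b)$ increases strictly to $+\infty$ with $b$. So $G(\sigma,\cdot)$ has exactly one positive zero, which proves bijectivity. Since $G$ increases in both variables, $\sigma(h)$ decreases as $b=h^{-1}$ increases.
\end{proof}

\section{Asymptotics of $\sigma(h)$}\label{S:asymp}

We turn to Theorem \ref{T:asymp}. Let $b=h^{-1}$ and $\sigma=\sigma(h)$. All error terms below are uniform in $0<\sigma<\frac12$.

When $b=0$, the substitution $t\mapsto\pi-t$ gives $C=S$. Since $1\le e^{bt}\le e^{\pi b}$, it follows that $e^{-\pi b}\le C/S\le e^{\pi b}$ for $b>0$. The equation $G=0$ therefore gives
$$\tfrac12-\sigma=bC/S=b+O(b^2)\qquad\text{as }b\to0 .$$

For $b\to\infty$ we use \eqref{E:real}. On $(0,\frac\pi2)$ we have $K_b(t)=O(be^{\pi b/2}t)$, so this interval contributes $O(be^{\pi b/2})$ to the integral. On $(\frac\pi2,\pi)$, with $s=\pi-t$, the integrand is
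$$e^{b(\pi-s)}\,\frac{(\sin s)^{-\sigma}}{2\cos\frac s2}=\tfrac12e^{\pi b}e^{-bs}s^{-\sigma}\big(1+O(s^2)\big).$$
Integrating,
$$\sigma^{-1}=\tfrac12b^{-1}e^{\pi b}\;b^\sigma\Gamma(1-\sigma)\big(1+O(b^{-2})\big).$$
Since $b^\sigma\Gamma(1-\sigma)$ is bounded below, $\sigma=O(be^{-\pi b})$. Hence $b^\sigma\Gamma(1-\sigma)=1+O(b^{-2})$, and $\sigma=2be^{-\pi b}(1+O(b^{-2}))$.

\section{The blow-up solution and its energy}\label{S:blowup}

It remains to prove Corollary \ref{C:blowup}. Take $\sigma=\sigma_c$, so that $a=\frac1{p-1}$. If $p\le3$, then $\sigma_c\le0$, and Lemma \ref{L:jump} and Theorem \ref{T:main} exclude any solution. If $p>3$, then $0<\sigma_c<\frac12$, and exactly one value of $b=\kappa/h$ is admissible. Combining \eqref{E:ansatz}, \eqref{E:rates} and \eqref{E:eta}, the solutions are
$$\psi(x,t)=e^{i\theta}\,\frac{(2A)^{a}}{u(0)}\,\big(2(T_*-t)\big)^{-\zeta/2}\,u\Big(\frac{|x|}{\sqrt{2(T_*-t)}}\Big),\qquad\theta\in\mathbb R .$$
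By \eqref{E:decay}, they lie in $L_x^\infty\cap\dot H_x^1$.

For the energy we use a standard multiplier computation, valid for every outgoing solution. The function $g=u'$ solves \eqref{E:ODE} with $\zeta+1$ in place of $\zeta$. Multiplying by $\bar g$ and taking imaginary parts gives
$$\big(\Im(g'\bar g)+\tfrac12y|g|^2\big)'=-(1-\sigma)|g|^2 .$$
Integrate over $(0,\infty)$, using \eqref{E:decay}, $g(0)=-Au(0)$ and $g'(0)=-i\zeta u(0)$. Since $A$ is real, the result is $(1-\sigma)\int_0^\infty|u'|^2=aA|u(0)|^2$. By \eqref{E:eta}, this is the identity of \cite[Theorem 1.2]{HL2},
$$(1-\sigma)\int_{\mathbb R}|\eta_z|^2=(\tfrac12-\sigma)\,|\eta(0)|^{p+1}.$$
For $\sigma=\sigma_c$ we have $(\frac12-\sigma)/(1-\sigma)=\frac2{p+1}$. Thus $E(\eta)=0$, and $E(\psi(t))=\mu(t)^{2a+1}E(\eta)=0$.

\end{document}
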